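# Exact Superconvergence Exponents for Substitution Cascades of Unimodal Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** A substitution acting on the symbolic dynamics of a unimodal map generates a cascade of superstable orbits. Zaporski and Flicker showed that the topological entropy converges double exponentially along certain cascades. They also observed numerically that the control parameter does so, with an apparently universal exponent. We prove the law for the control parameter for every admissible aperiodic substitution that is not a star product. It holds in every transversal family with negative Schwarzian derivative and a quadratic maximum, including the logistic and sine families. The exponent is the logarithm of the leading eigenvalue of an explicit weighted growth matrix. It equals $\ln\frac{1+\sqrt3}{2}$ for the Pell cascade and $\ln\frac{5+\sqrt{17}}{4}$ for the Clapeyron cascade. We also find the exact asymptotics of the entropy, with no recursion hypothesis, and a universal relation between the two convergences.

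## I. Introduction

The best known instance of universality in chaotic dynamics is the period-doubling cascade. Its superstable parameters converge geometrically, with a ratio that does not depend on the family of maps [1]. The same holds for the period $n$-tupling cascades generated by the Derrida–Gervois–Pomeau (DGP) star product [2], and renormalisation explains why [3].

In symbolic dynamics, star products are special substitutions. Other substitutions also generate cascades, among them the Pell and Clapeyron cascades, which accumulate on time quasilattices [4]. Zaporski and Flicker [5] showed that the entropies $h_n$ converge double exponentially when the words obey a second-order recursion and certain non-vanishing conditions. For the control parameters $\lambda_n$ they found numerically that

$$\ln\big[-\ln(\Lambda_n/\Lambda_{n+1})\big]=Dn+\text{const}+o(1),\qquad \Lambda_n=\frac{\lambda_n-\lambda_{n+1}}{\lambda_{n+1}-\lambda_{n+2}}.\tag{1}$$

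They measured $D=0.31\ldots$ (Pell) and $D=0.82\ldots$ (Clapeyron) in both the logistic and the sine family. They left open the explanation of this law and its link with the entropy.

Faster-than-geometric scaling had also been seen numerically in Ref. [6]. Among rigorous results, Lyubich proved a linear lower bound on the moduli of nested parameter windows in the quadratic family [7]. Exact rates are known at the Fibonacci parameter [8,9]. The closest result we know is due to Pérez [10], who proved exponential growth of these moduli for the special class of $Q$-recurrent quadratic polynomials other than the Fibonacci ones. Recent work on Sturmian combinatorics concerns invariant measures and the failure of the Collet–Eckmann condition [11]. Hölder exponents of the entropy were found in Refs. [12,13].

Here we prove Eq. (1) for general substitutions and determine $D$. The underlying principle, that a passage through the critical point halves a logarithmic length, comes from the tableau arguments of Branner, Hubbard and Yoccoz [14]. There it gives lower bounds. We show that for substitution sequences it gives the exact asymptotics, and we transfer these to the parameter by a real-variable argument.

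Section II fixes notation and states the results. Section III constructs the exponent, and Section IV shows that it governs the geometry of the limiting map. Section V treats the entropy. Section VI treats the control parameter and the two examples, and Section VII concludes.

## II. Background

### A. Symbolic Dynamics

We use words in the letters $L,R$, with the following notation:

- $x[n]$ is the prefix of $x$ of length $n$, and $\sigma$ is the shift.
- $v\sqsubseteq w$ means that $v$ is a prefix of $w$, and $v\sqsubset w$ that it is a proper prefix.
- $x\wedge y$ is the longest common prefix.
- $w^-$ is $w$ without its last letter, and $w|_C=w^-C$.

A word is *odd* or *even* according to its number of letters $R$. In the parity-lexicographic order, $x\succ y$ when the prefix of $x$ that ends at the first difference is odd. (If that prefix ends in $C$, decide using $y$.) A word is *maximal* if it exceeds all its proper suffixes.

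A *family* is a $C^\infty$ family $f_\lambda$ of unimodal maps of a compact interval $I$, with maximum at $0$ and $f_\lambda(\partial I)\subset\partial I$. At the accumulation point we require of $f=f_{\lambda_\infty}$ that $0$ is its only critical point, that $f''(0)<0$, that its Schwarzian derivative is negative, and that its periodic orbits are repelling. After a translation, the logistic and sine maps satisfy these conditions whenever the kneading sequence is not eventually periodic.

Write $c_j=f^j(0)$. The kneading sequence is the itinerary of $c_1$. The family is *transversal* if

$$\tau=\sum_{j\ge0}\frac{\partial_\lambda f_\lambda(c_j)|_{\lambda_\infty}}{(f^j)'(c_1)}\ne0 .$$

Throughout, $\kappa$ and $\Gamma$ denote small and large positive constants, which may change from line to line.

### B. Word Operations

Let $\theta$ be a substitution and put $W_n=\theta^{n-1}(R)$. We call $\theta$ *admissible* if:

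1. $\theta(R)$ begins with $R$ and is odd, and $\theta(L)$ is even;
2. every $W_n|_C$ is maximal;
3. $\theta$ is primitive and $K=\lim W_n$ is not eventually periodic.

This includes every substitution that obeys the generalised composition rules of Ref. [5] and has aperiodic $K$. Indeed, such a substitution could fail to be primitive only if $\theta(L)$ were a power of $L$. The rule that $\theta(R)\theta(L)^\infty$ be maximal would then force $K=RL^\infty$.

We say $\theta$ is *of DGP type* if $\theta(L)$ and $\theta(R)$ differ only in their last letter. **From now on $\theta$ is admissible and not of DGP type, and $f$ has kneading sequence $K$.** Let $\beta$ be the leading eigenvalue of the growth matrix of $\theta$, so that $|\theta^kL|\asymp|\theta^kR|\asymp\beta^k$.

A word is *legal* if it occurs in $K$. A word $v$ is *right special* if $vL$ and $vR$ are both legal. Let $X$ be the closure of the shift orbit of $K$. Condition 2 gives $x\preceq K$ for all $x\in X$. We use two standard theorems.

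- *Linear recurrence* [15]. A legal word of length $n$ occurs in every legal word of length $\Gamma n$, and its occurrences are at least $n/\Gamma$ apart.
- *Recognisability* [16]. For each $k$, every two-sided legal sequence is uniquely of the form $\sigma^i\theta^ky$, with $y$ a two-sided legal sequence and $0\le i<|\theta^k(y_0)|$. By compactness, $(i,y)$ depends continuously on the sequence.

The positions $|\theta^k(x[j])|$ are called the *cuts* of $\theta^kx$.

As long as $\theta(L)$ and $\theta(R)$ begin with the same letter, move that letter to the end of both. The process stops because $K$ is aperiodic. It produces a word $u$, possibly empty, and a substitution $\psi$ with $\theta(a)u=u\psi(a)$, such that $\psi(L)$ and $\psi(R)$ begin with different letters. Put $\Theta(w)=\theta(w)u$. For finite words $v,w$ and distinct sequences $x,y$,

$$\Theta^k(vw)=\theta^k(v)\Theta^k(w),\qquad \theta^k(vx)=\Theta^k(v)\psi^k(x),\qquad \theta^kx\wedge\theta^ky=\Theta^k(x\wedge y).\tag{2}$$

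The substitution $\psi^2$ has two fixed points $\xi_L,\xi_R\in X$, beginning with $L$ and $R$, and $\psi$ permutes them. The *tails* of a pair of sequences are what remains after their common prefix is deleted.

**Lemma 1.**

(i) *The tails of $\theta^kx,\theta^ky$ tend to $\{\xi_L,\xi_R\}$ as $k\to\infty$, uniformly in $x\ne y$. So do the tails of distinct $x,y\in X$ as $|x\wedge y|\to\infty$.*

(ii) *The sequences $\sigma\xi_L$ and $\sigma\xi_R$ are not both equal to $K$.*

(iii) *There is a prefix $p$ of $K$ with the following property. If $x\in X$ and $|\sigma^i\theta^kx\wedge K|>|\Theta^kp|$, then $i$ is a cut of $\theta^kx$.*

*Proof.* (i) The first claim follows from Eq. (2). For the second, fix $k$. By recognisability, a long enough common prefix contains a common cut. From that cut on, both sequences are images under $\theta^k$.

(ii) Suppose $\xi_a=aK$ for both letters $a$. Then $\psi(a)\psi(K)=a'K$, where $a'$ is the first letter of $\psi(a)$. Also $K=u\psi(K)$. Since $K$ is aperiodic, $\psi(a)=a'u$. Hence $\theta(a)=ua'$, which is of DGP type.

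(iii) Let $S$ be the set of two-sided legal sequences with right half $K$. By linear recurrence, the number of legal words of length $2n$ ending in $K[n]$ is bounded, so $S$ is finite. The map $\theta:S\to S$ is injective, hence onto. By uniqueness of the decomposition, $\sigma^i\theta x=K$ is therefore possible only at a cut. Compactness gives a prefix $p$ that works for $k=1$.

For general $k$, the case $k=1$ gives $\sigma^i\theta^kx=\theta(\sigma^j\theta^{k-1}x)$, with $i$ the $j$th cut of $\theta(\theta^{k-1}x)$. Equation (2) gives $|\sigma^j\theta^{k-1}x\wedge K|>|\Theta^{k-1}p|$, and induction finishes the proof. ∎

Fix $N\ge2$ such that $|\Theta^kv|\ge|\Theta^kp|$ for all $k$ whenever $|v|\ge N-1$.

### C. Summary of Results

Let $b(w)$ be the number of non-empty proper suffixes of $w$ that are prefixes of $K$. Define the *weighted growth matrix* $B$, indexed by the legal words of length $N+1$, by

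$$B_{w,w'}=\sum_{\substack{\Theta(w^-)\sqsubset s\sqsubseteq\Theta(w)\\ s\text{ ends in }w'}}2^{\,b(w')-b(s)} .\tag{3}$$

Let $\rho$ be its leading eigenvalue. It is an algebraic number that depends only on $\theta$. Let $\lambda_n$ be the parameter nearest to $\lambda_\infty$ with kneading word $W_n|_C$, and let $h_n$ be the entropy of that word.

**Theorem 1.** *We have $1<\rho<\beta$, and the series $\tau$ converges absolutely. In a transversal family $\lambda_n$ exists for large $n$, and there is a constant $A>0$ with*

$$-\ln|\lambda_n-\lambda_\infty|\sim A\rho^n .$$

*Consequently Eq. (1) holds with $D=\ln\rho$. The logistic and sine families are transversal.*

**Theorem 2.** *Either $h_n=h_\infty$ for all large $n$, which requires $f$ to be renormalisable, or there is a constant $A'>0$ with*

$$h_\infty-h_n\sim A'\exp\big(-h_\infty|\Theta^{n-1}R|\big).$$

The ratio $|\Theta^nR|/\beta^n$ has a positive limit. In the second case, for a transversal family, the two theorems therefore give

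$$-\ln(h_\infty-h_n)\sim\text{const}\cdot\big(-\ln|\lambda_n-\lambda_\infty|\big)^{1/\gamma},\qquad \gamma=\frac{\ln\rho}{\ln\beta}\in(0,1).\tag{4}$$

## III. The Weighted Growth Matrix

For a *segment* $(v,w)$, meaning a pair of legal words with $v\sqsubseteq w$, put

$$\mu_k(v,w)=\sum_{\Theta^kv\sqsubset s\sqsubseteq\Theta^kw}2^{-b(s)} .$$

These weights obey three rules:

$$\mu_k(v,w)=\mu_k(v,z)+\mu_k(z,w)\qquad(v\sqsubseteq z\sqsubseteq w),\tag{R1}$$

$$\mu_{k+1}(v,w)=\mu_k(\Theta v,\Theta w),\tag{R2}$$

$$\mu_k(av,aw)=\mu_k(v,w)-\tfrac12\mu_k(v\wedge K,w\wedge K)\qquad(|v|\ge N),\tag{R3}$$

where $a$ is a letter and $aw$ is legal. The first two are immediate.

For (R3), compare $s$ with $\theta^k(a)s$. By Lemma 1(iii), no suffix that starts strictly inside $\theta^k(a)$ is a prefix of $K$. So $b$ increases by one if $s\sqsubseteq K$ and is otherwise unchanged. By Eq. (2), $s\sqsubseteq K$ holds exactly when $s\sqsubseteq\Theta^k(w\wedge K)$. This argument uses only $|\Theta^kv|\ge|\Theta^kp|$.

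**Theorem 3.** *For non-empty legal words $v\sqsubset w$, the ratio $\mu_k(v,w)/\rho^k$ has a positive limit. Moreover $1<\rho<\beta$.*

*Proof.* By the three rules, passing from $k$ to $k+1$ multiplies the vector $(\mu_k(w^-,w))_{|w|=N+1}$ by $B$. The entry $(B^k)_{w,w'}$ is positive whenever some $s$ with $\Theta^k(w^-)\sqsubset s\sqsubseteq\Theta^kw$ ends in $w'$. By linear recurrence, $B$ is primitive. The Perron–Frobenius theorem and the rules give the limits.

Replacing $2$ by $1$ in Eq. (3) gives a matrix whose $k$th power has row sums $|\theta^ka|\asymp\beta^k$. This replacement decreases no entry, and it strictly increases an entry in any legal row $aK[N]$. Hence $\rho<\beta$.

It remains to prove $\rho>1$.

*Children.* A *border* of a word is a non-empty proper prefix that is also a suffix. Call a prefix $s$ of $K$ a *child* of $v$ if $v$ is its longest border. Then $b(s)=b(v)+1$.

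Cut $K$ at the start of every occurrence of the prefix $v$. The pieces are the *return words* of $v$. Regarded as letters, they form the aperiodic *derived sequence* $y$ [15]. Borders of $y_1\cdots y_jv$ that are longer than $v$ correspond to borders of $y[j]$. So the children of $v$ correspond to the non-empty prefixes of $y$ that have no border.

Write $y=U^mV\cdots$ with $V\ne U$. Neither $U$ nor $U^mV$ has a border. Thus every non-empty prefix $v$ has two children, and by linear recurrence they have length at most $\Gamma|v|$.

*A third child.* Suppose that $v$ is a right special prefix with only two children. The shortest border of a word has no border, so every prefix of $y$ ends in $U$ or in $U^mV$. Thus $y$ uses only $U$ and $V$, and each $V$ is preceded by $U^m$. By aperiodicity, $U^{m+1}$ occurs.

Since $v$ is right special, $Uv$ begins with $va$ and $Vv$ with $va'$, where $a\ne a'$. The words $U^iv$ with $0\le i\le m$ are therefore right special prefixes of $K$. Since $K$ is the largest element of $X$, a right special prefix followed by its next letter in $K$ is odd. Hence $U^iva$ is odd for $i<m$, and $U^mva'$ is odd. This forces $m=1$ and $U$ odd.

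Now $Uv$ is a right special prefix with return words $UV$ and $U$, in that order. If it also has only two children, the same argument shows that $UV$ is odd. If $UVUv$ too has only two children, then $UVU$ is odd. But $U$, $UV$ and $UVU$ cannot all be odd.

There are arbitrarily long right special prefixes, because $K$ is not isolated in $X$. So some prefix $v$ with $|v|\ge N$ has at least three children.

*Counting.* By Lemma 1(iii) and Eq. (2), every $s$ with $\Theta^k(v^-)\sqsubset s\sqsubseteq\Theta^kv$ has the same derived sequence as $v$. It therefore has three children. Put $M(n)=\sum_{1\le j\le n}2^{-b(K[j])}$. A child carries half the weight of its unique parent, so

$$\liminf_{n\to\infty}\big[M(n)-M(n/\Gamma)\big]\ge\tfrac12\sum_{k\ge0}\mu_k(v^-,v).$$

For $n\asymp\beta^k$ the bracket is $O(\rho^k)$. If $\rho<1$, the left side is zero and the right side is positive. If $\rho=1$, the left side is finite and the right side is infinite. Hence $\rho>1$. ∎

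**Remark.** It follows that $M(n)\asymp n^\gamma$. The exponent can thus be read directly from $K$:

$$D=\lim_{n\to\infty}\frac1n\ln\sum_{j=1}^{|W_n|}2^{-b(K[j])}.$$

## IV. Geometry at the Accumulation Point

Say that an interval $J$ is *$t$-deep* in $T$ if both components of $T\setminus J$ have length at least $t|J|$. We use the following standard facts [17].

- The map $f$ has no wandering intervals.
- Suppose $f^n$ is a diffeomorphism on $T$, and $f^nJ$ is $t$-deep in $f^nT$ with $t\ge1$. Then $J$ is $t/3$-deep in $T$, and $f^n$ has distortion at most $4$ on $J$ (the Koebe principle).

### A. Puzzle Pieces

Let $Y=X\cup\{\sigma^j\theta^k(RK):j,k\ge0\}$. Each added sequence is a legal word followed by $K$. The set $Y$ is compact, and it is mapped into itself by $\sigma$ and by $\theta$.

Let $Z(w)$ be the closed interval of points whose itinerary begins with $w$, where $0$ counts as both $L$ and $R$. For $x\in Y$ the intervals $Z(x[n])$ are non-empty. For $x\in X$ this is clear. For $x=W_nK$, note that $W_n$ is odd, so every suffix of $W_n|_C$ is $\prec K$. A point whose itinerary is $\prec K$ lies below $c_1$ and has a preimage on each side of $0$. Pulling back $0$ gives a point with itinerary $W_n|_C$.

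As there are no wandering intervals or non-repelling cycles, the intervals $Z(x[n])$ shrink to a point $\pi x$. The map $\pi$ is continuous, $f\pi=\pi\sigma$, and $\pi x<c_1$ unless $x=K$. By Lemma 1(ii), $\pi\xi_L$ and $\pi\xi_R$ are not both $0$.

If $f$ is renormalisable with period $m$, aperiodicity makes $K[m-1]\,a\,K[m-1]$ legal for both letters $a$. By Lemma 1(i) and (ii), $m$ is bounded. So there is a last renormalisation, possibly $f$ itself. Let $Q$ be the $f$-orbit of its orientation-reversing fixed point. No sequence in $Y$ is periodic, so $Q$ misses $\pi Y$.

The *piece* $P_n(z)$ of depth $n$ is the component of $I\setminus f^{-n}Q$ that contains $z$. Non-integer depths are rounded down. A piece that does not contain $0$ maps diffeomorphically onto a piece of the previous depth. Also $P_{n+1}(0)=f^{-1}P_n(c_1)$.

The *principal nest* is $I_j=P_{n_j}(0)$, where $n_0=1$, $n_{j+1}=n_j+q_j$, and $q_j$ is the first return time of $0$ to $I_j$. The return is *non-central* if $q_{j+1}>q_j$. This happens infinitely often, since there is no further renormalisation.

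We use *decay of geometry* [18]. For a smooth non-renormalisable unimodal map with a recurrent, non-periodic quadratic critical point, $|I_j|/|I_{j+1}|\to\infty$ along those $j$ for which the return to $I_{j-1}$ is non-central. We apply this to the last renormalisation. In particular $P_n(0)$ shrinks to $0$.

**Lemma 2.** *For large $n$ and $k$:*

(a) *$Z(x[n+\Gamma])\subset P_n(\pi x)$ for $x\in Y$.*

(b) *For distinct $x,y\in Y$, the points $\pi\theta^kx$ and $\pi\theta^ky$ lie in different pieces of depth $|\Theta^k(x\wedge y)|+\Gamma$.*

(c) *If $x\in X$ and $\pi x\in P_n(c_1)$, then $|x\wedge K|\ge n-\Gamma$.*

(d) *Visits of any orbit to $P_n(0)$ are at least $n/\Gamma$ apart. Every orbit in $\pi Y$ visits $P_n(0)$ within $\Gamma n$ steps.*

*Proof.* (a) By compactness, $Z(y[\Gamma])$ misses $Q$ for all $y\in Y$. So the interval $Z(x[n+\Gamma])$ misses $f^{-n}Q$.

(b) By Lemma 1(i), the tails give points on opposite closed sides of $0$ that are close to $\pi\xi_L$ and $\pi\xi_R$. A piece containing both would contain $0$. But for large $\Gamma$ they are not both in $P_\Gamma(0)$.

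(c) For large $n$ the point $\pi x$ is close to $c_1$, so $x\wedge K$ is long. Argue as in (b), using the second part of Lemma 1(i).

(d) Two visits $q\le n/2$ steps apart give $f^qP_n(0)\subset P_{n-q}(0)$. By (c), $|\sigma^qK\wedge K|\ge n/2-\Gamma$, and linear recurrence bounds $q$ from below. The second claim follows from (a) and linear recurrence. ∎

By (d), $q_j\asymp n_j$. Hence $n_{j+1}/n_j$ is bounded, and $q_j$ stays constant for only boundedly many consecutive $j$. Decay of geometry then gives an integer $H$ with

$$G(n):=|P_n(0)|/|P_{Hn}(0)|\to\infty .$$

**Lemma 3.** *For each $\varepsilon>0$ there are $\kappa,\kappa'>0$ such that, for $z\in\pi Y$ and large $n$, the piece $P_{(1+\varepsilon)n}(z)$ is $G(\kappa'n)^\kappa$-deep in $P_n(z)$.*

*Proof.* Put $m=\lfloor\kappa'n\rfloor$. Choose $t\in[n,n+\Gamma Hm]$ with $f^tz\in P_{Hm}(0)$. For small $\kappa'$ we have $t+Hm\le(1+\varepsilon)n$. Pull back the pair $P_{Hm}(0)\subset P_m(0)$ along the orbit. This gives $P_{t+Hm}(z)\subset P_{t+m}(z)\subset P_n(z)$.

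By Lemma 2(d), at most $1+\Gamma t/m=O(1)$ of the outer pieces contain $0$. At such a step an $s$-deep pair pulls back to a $\kappa\sqrt s$-deep pair, because the critical point is quadratic. Between such steps the Koebe principle loses a factor of at most $3$. ∎

### B. Distances Obey the Same Rules

A *branch word* is a word $x\wedge y$ with $x\in X$, $y\in Y$ and $x\ne y$. Branch words are legal, and they include all right special words. They are preserved by $\Theta$ and by taking suffixes. Since $K$ begins with $RL$, the word $R=K\wedge RK$ is a branch word.

Put $d_k(x,y)=-\ln|\pi\theta^kx-\pi\theta^ky|$. For $x,x',y\in Y$, Lemma 2(a), Lemma 2(b) and Lemma 3 give

$$|x\wedge x'|>|x\wedge y|>0\quad\Longrightarrow\quad d_k(x,x')-d_k(x,y)\to\infty .\tag{5}$$

Hence, up to $o(1)$, the number $d_k(x,y)$ depends only on $x\wedge y$. For each non-empty branch word $w$ choose one pair and call the result $d_k(w)$. Put

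$$m_k(v,w)=d_k(w)-d_k(v),$$

with $m_k(v,v)=0$ in all cases. By Eq. (5), $m_k(v,w)\to\infty$ when $v\sqsubset w$.

**Lemma 4.** *On any fixed segments of non-empty branch words, $m_k$ obeys (R1)–(R3) with errors that are bounded as $k\to\infty$.*

*Proof.* Only (R3) needs an argument. Let $ax\in X$ begin with $av$. Put $v_0=v[N]$, $z=\pi\theta^k(ax)$, $\ell=|\theta^ka|$ and $n=|\Theta^k(av_0)|$. Let $e=\lfloor\frac12\min(|\theta^kL|,|\theta^kR|)\rfloor$.

Suppose $P_{n-e-i}(f^iz)$ contains $0$ for some $0\le i<\ell$. Lemma 2(c) gives

$$|\sigma^{i+1}\theta^k(ax)\wedge K|\ge|\Theta^kv_0|-e-\Gamma>|\Theta^k(v_0^-)|\ge|\Theta^kp| .$$

By Lemma 1(iii), $i=\ell-1$. Equation (2) then gives $v_0=K[N]$.

Put $\ell'=\ell-1$ if $v_0=K[N]$, and $\ell'=\ell$ otherwise. We have shown that $f^{\ell'}$ is a diffeomorphism on $P_{n-e}(z)$. Since $e\asymp n$, Lemma 3 and the Koebe principle bound its distortion on $Z(\Theta^k(av_0))\subset P_{n-\Gamma}(z)$. Let $g_k=\ln|(f^{\ell'})'(z)|$. If $v_0\ne K[N]$, we obtain

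$$d_k(aw)=d_k(w)+g_k+O(1).$$

If $v_0=K[N]$, one iterate remains. For points $\zeta,\zeta'$ on the same closed side of $0$,

$$|f\zeta-f\zeta'|\asymp|\zeta-\zeta'|\,\max(c_1-f\zeta,\;c_1-f\zeta')^{1/2}.$$

For a pair with common prefix $w$, Eq. (5) shows that this maximum is comparable to $\exp(-d_k(w\wedge K))$. Thus

$$d_k(aw)=d_k(w)-\tfrac12d_k(w\wedge K)+g_k+O(1).$$

In each case the same formula holds for $v$, with the same $g_k$. Subtracting gives (R3). ∎

**Theorem 4.** *The ratio $d_k(R)/\rho^k$ has a positive limit.*

*Proof.* An *edge* is a segment $v\sqsubset w$ of branch words with no branch word strictly between them. It is determined by $v$ and the next letter of $w$. So the set $\mathcal E$ of edges with $|v|=N$ is finite.

Any segment of branch words with $|v|\ge N$ can be *reduced* to $\mathcal E$. Split it into edges by (R1), delete the first letter of each edge not in $\mathcal E$ by (R3), and repeat. This divides the letters of $w$ after $v$ into consecutive stretches. Each stretch, together with the $N$ letters before it, is an edge of $\mathcal E$, and it receives a positive coefficient. The coefficients are the same for $\mu_k$ and for $m_k$.

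Fix a right special word $v_*$ longer than all words appearing in $\mathcal E$. Choose $k_0$ such that $\psi^{k_0}(L)$ and $\psi^{k_0}(R)$ both contain $v_*R$. Reducing the image under $\Theta^{k_0}$ of each edge of $\mathcal E$ gives a non-negative matrix $B'$. As vectors indexed by $\mathcal E$,

$$\mu_{k+k_0}=B'\mu_k,\qquad m_{k+k_0}=B'm_k+O(1).$$

In each of these reductions, a stretch ends where the occurrence of $v_*$ ends. Otherwise a suffix of $v_*$, which is a branch word, would lie strictly inside an edge. The next stretch then gives the edge determined by the last $N$ letters of $v_*$ and the letter $R$. So $B'$ has a positive column.

The vector $\mu_\infty=\lim\mu_k/\rho^k$ is a positive eigenvector of $B'$ with eigenvalue $\rho^{k_0}$. Hence $\rho^{-k_0}B'$ is diagonally conjugate to a stochastic matrix with a positive column. Its powers therefore converge to a rank-one projection onto $\mu_\infty$. Since $\rho>1$, the rescaled errors are summable. So $m_k/\rho^k\to A_j\mu_\infty$ along each residue class $k\equiv j\pmod{k_0}$.

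Let $\nu\ge0$ be the left eigenvector, and put $s_k=\nu\cdot m_k$. Then $s_{k+k_0}=\rho^{k_0}s_k+O(1)$. If $A_j=0$, summing the errors shows that $s_k$ is bounded on that class. This contradicts Eq. (5), so $A_j>0$.

By reduction and (R2), $m_k/\mu_k\to A_j$ along the class for every segment $v\sqsubset w$ of non-empty branch words. Applying (R2) once more gives $A_{j+1}=A_j$. Therefore

$$d_{k+1}(R)-d_k(R)=m_k(R,\Theta R)+o(1)\sim\text{const}\cdot\rho^k ,$$

with a positive constant. Summing over $k$ proves the theorem. ∎

The point $\pi\theta^k(RK)$ lies in $P_n(c_1)$ for $n=|\Theta^kR|-\Gamma$, but not for $n=|\Theta^kR|+\Gamma$. Theorem 4 therefore gives $-\ln|P_n(0)|\asymp n^\gamma$. After enlarging $H$, Lemma 3 becomes

$$P_{(1+\varepsilon)n}(z)\ \text{ is }\ e^{\kappa n^\gamma}\text{-deep in }\ P_n(z)\qquad(z\in\pi Y,\ n\text{ large}).\tag{6}$$

## V. Superconvergence of Topological Entropy

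Let $\epsilon(w)=1$ for even words and $\epsilon(w)=-1$ for odd words. The kneading determinant is $D_x(t)=\sum_{j\ge0}\epsilon(x[j])t^j$. For a finite word $w$ the sum runs over $j<|w|$. Thus $D_{wx}=D_w+\epsilon(w)t^{|w|}D_x$.

Since $K$ is aperiodic and $f$ is only finitely renormalisable, $h_\infty>0$. Put $r=e^{-h_\infty}$ and $r_n=e^{-h_n}$. These are the smallest positive zeros of $D_K$ and $D_{W_n}$ [19], and $r$ is a simple zero [12].

There is also a monotone semiconjugacy $\chi$ from $f$ to the tent map $1-|z|/r$, with $\chi(0)=0$ [19]. Iterating the inverse branches of the tent map gives $\chi(\pi x)=1-D_x(r)$.

*Proof of Theorem 2.* We perturb the zero $r$ as in Ref. [12], and use Lemma 1 to identify the coefficient. Let $E=|D_{\xi_L}(r)-D_{\xi_R}(r)|$. We have $D_K(r)=0$ and $W_nK\wedge K=\Theta^{n-1}R$. By Lemma 1(i),

$$|D_{W_n}(r)|=|D_{W_nK}(r)-D_K(r)|=(E+o(1))\,r^{|\Theta^{n-1}R|}.$$

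The polynomials $D_{W_n}$ converge to $D_K$ locally uniformly in the unit disc. Hence $r_n\to r$, and

$$r_n-r=-\frac{D_{W_n}(r)}{D_K'(r)+o(1)} .$$

Also $h_n\le h_\infty$, because $W_n|_C\prec K$. If $E>0$, the stated asymptotics follow with $A'=E/(r|D_K'(r)|)$.

Suppose $E=0$. Then $\chi$ vanishes on the non-degenerate interval between $\pi\xi_L$ and $\pi\xi_R$. So $\chi=1$ on a left neighbourhood of $c_1$. For large $n$ this gives $D_{W_n}(r)=1-\chi(\pi(W_nK))=0$, and hence $r_n=r$. Finally, $\chi^{-1}(0)$ is a neighbourhood of the recurrent point $0$. An iterate of $f$ therefore maps it into itself, and $f$ is renormalisable. ∎

## VI. Superconvergence of the Control Parameter

We first bound derivatives by cutting an orbit at its closest approaches to the critical point, in the manner of Ref. [20].

**Lemma 5.** *Let $z\in\pi Y$, $z_i=f^iz$ and $\Delta=c_1-z$. Suppose $\delta=\min_{1\le i\le m}(c_1-z_i)>0$. Then*

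$$|(f^m)'(z)|\ge\begin{cases}\kappa e^{\kappa m^\gamma}&\text{if }\Delta\le\delta,\\ \kappa\,\delta/\Delta&\text{if }\Delta>\delta.\end{cases}$$

*Proof.* Let $n$ be the largest depth for which one of $z_0,\dots,z_{m-1}$ lies in $P_n(0)$, or $n=0$ if there is none. By Lemma 2(d), $m\le\Gamma(n+1)$. If $n$ is bounded, then $m$ is bounded and the orbit stays away from $0$, so the claim is clear. Assume that $n$ is large.

First suppose that the minimum is attained at $i=m$, so that $z_{m-1}\in P_n(0)$. Put $n'=\lceil(1-\varepsilon)n\rceil$, with $\varepsilon$ so small that visits to $P_{n'}(0)$ are more than $\varepsilon n$ apart.

Then $f^{m-1}$ maps $J'=P_{n'+m-1}(z)$ diffeomorphically onto $P_{n'}(0)$. Indeed, an intermediate piece containing $0$ would have depth at most $n$, and this would give two visits that are too close. Let $J=P_{n+m-1}(z)$. By the Koebe principle, $J$ is $1$-deep in $J'$, and

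$$|(f^m)'(z)|\ge\kappa\,|z_{m-1}|\,|P_n(0)|/|J|\ge\kappa\delta/|J| .$$

There are two cases.

- Suppose $m>\varepsilon n$. The piece $P_n(z)$ cannot contain both $c_1$ and $z_m$, by the choice of $n$. Both points are within $\max(\Delta,\delta)$ of $z$. So Eq. (6) gives $|J|\le e^{-\kappa n^\gamma}\max(\Delta,\delta)$.
- Suppose $m\le\varepsilon n$. Then $z\notin P_{n'-1}(c_1)$, since otherwise a preimage of $z$ would return to $P_{n'}(0)$ too soon. Hence $\Delta>\delta$ and $c_1\notin J'$, which gives $|J|\le\Delta$.

This proves the claim in the special case, with the bound $\kappa e^{\kappa n^\gamma}$ when $\Delta\le\delta$.

In general, cut the orbit at the time of the minimum, then at the minimum of what remains, and so on. The first block gives the stated bound. Every later block has $\Delta\le\delta$, so it contributes a factor of at least $1$ while its depth is large. Once the depth falls below a fixed bound, the whole remainder has bounded length and contributes at least $\kappa$. ∎

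Taking $z=c_1$ shows that $\tau$ converges absolutely.

For large $k$ put $W=W_{k+1}$, $q=|W|$ and $y_i=f^i\pi(WK)$, so that $y_{q-1}=0$. Let

$$\eta=c_1-y_0,\qquad\delta=\min_{1\le j<q}(c_1-y_j).$$

Thus $-\ln\eta=d_k(R)+o(1)$.

**Lemma 6.** *For large $k$, $\eta\le e^{-\kappa q^\gamma}\delta$.*

*Proof.* The word $W$ is not a proper power. If $W=V^m$ with $m>1$, then $m$ is odd, because $W$ is odd. Comparing $W|_C$ with its shift by $|V|$, maximality requires $V^{m-1}$ to be odd, which is impossible. Since $WK$ begins with $WW$, it follows that

$$|\sigma^j(WK)\wedge K|<q\qquad(0<j<q).\tag{7}$$

Let $n=|\Theta^kR|$, so that $q\le n\le\Gamma q$ and $y_0\in P_{n-\Gamma}(c_1)$. By Eq. (6), it is enough to show that $y_j\notin P_{(1-\varepsilon)n}(c_1)$ for $0<j<q$ and some fixed $\varepsilon\in(0,\frac12)$.

We may assume $y_j\in P_{q/2}(c_1)$. Since $y_{q-1}=0$, Lemma 2(d) gives $q-j\ge\kappa q$. The sequences $\sigma^j(WK)$ and $\sigma^jK$ share $q-j$ letters, so Lemma 2(a) and (c) give $|\sigma^jK\wedge K|\ge\kappa q$.

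Fix $k_1$, independent of $k$, with $|\Theta^{k-k_1}p|<\kappa q$. By Lemma 1(iii), $j$ is a cut of $\theta^{k-k_1}K$. Thus $\sigma^j(WK)=\theta^{k-k_1}x$ for some $x\in Y$.

By Eq. (7), $x\wedge K$ is a proper prefix of $\Theta^{k_1}R$. So $\Theta^{k-k_1}(x\wedge K)$ is shorter than $n$ by at least $\min_a|\theta^{k-k_1}a|\asymp n$. Lemma 2(b) completes the proof. ∎

### A. Transversal Families

Assume $\tau\ne0$, and let $t=\lambda-\lambda_\infty$ satisfy $|t|\le2\eta/|\tau|$. Starting from $y_{q-1}(\lambda)=0$, we construct points $y_i(\lambda)=y_i+e_i$ with

$$f_\lambda(y_i(\lambda))=y_{i+1}(\lambda),\qquad |e_i|\le q^{-2}|y_i| .$$

Suppose this has been done for all indices greater than $i$. For $i<j\le q-2$, the mean value theorem gives $e_{j+1}=t\alpha_j+s_je_j$. Here, uniformly as $k\to\infty$,

$$\alpha_j=\partial_\lambda f_\lambda(y_j)|_{\lambda_\infty}+o(1),\qquad s_j=f'(y_j)\big(1+O(q^{-2})\big).$$

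Therefore

$$e_{i+1}=-t\sum_{j=i+1}^{q-2}\frac{\alpha_j}{s_{i+1}\cdots s_j}.\tag{8}$$

For $i\ge0$ we have $\delta\le c_1-y_{i+1}\asymp y_i^2$. By Lemma 5, each denominator is at least $\kappa\delta/y_i^2$ in modulus. Lemma 6 now gives

$$|e_{i+1}|+|t|\le\Gamma q\,(\eta/\delta)\,y_i^2=o(q^{-2}y_i^2).$$

The image under $f_\lambda$ of the interval of radius $q^{-2}|y_i|$ about $y_i$ contains the interval of radius $\kappa q^{-2}y_i^2-\Gamma|t|$ about $y_{i+1}$. It thus contains $y_{i+1}(\lambda)$, and the induction continues. Each $y_i(\lambda)$ is the unique preimage on its side of $0$, and it depends continuously on $\lambda$.

The map $f_\lambda$ has kneading word $W|_C$ exactly when $f_\lambda(0)=y_0(\lambda)$. Use Eq. (8) with $i=-1$. Since $\eta\le\delta$, Lemma 5 bounds the $j$th term by $\Gamma e^{-\kappa j^\gamma}$. For fixed $j$ we have $y_j\to c_{j+1}$ as $k\to\infty$. Dominated convergence gives, uniformly in $t$,

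$$f_\lambda(0)-y_0(\lambda)=\eta+t\,(\tau+o(1)).$$

This function changes sign on our range of $t$, and all its zeros there satisfy $t\sim-\eta/\tau$. Hence

$$\lambda_\infty-\lambda_{k+1}\sim\eta/\tau .$$

Theorem 4 now gives $-\ln|\lambda_n-\lambda_\infty|\sim A\rho^n$ with $A>0$.

It follows that $\lambda_n-\lambda_{n+1}\sim\lambda_n-\lambda_\infty$, and so

$$\ln(\Lambda_{n+1}/\Lambda_n)\sim A(\rho-1)^2\rho^n .$$

Taking logarithms gives Eq. (1) with $D=\ln\rho$.

### B. The Logistic and Sine Families

Levin [21] proved that if $f(z)=z^2+c$ satisfies $\sum_j|(f^j)'(c)|^{-1}<\infty$, then $\sum_j 1/(f^j)'(c)\ne0$. Lemma 5 supplies the hypothesis. A parameter-dependent affine conjugacy and a regular change of parameter multiply $\tau$ by a non-zero constant, because the extra terms telescope. So the logistic family is transversal.

For the sine family we use the same contraction method; see Ref. [22] for a general form of it. Rescale to $f(z)=a\sin z$, with critical value $a$. Let $v_j=f^j(a)$, which are distinct points of $(0,\pi)$. Put

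$$\varphi_x(z)=\frac{2x}{z^2-x^2},\qquad T\varphi(z)=\sum_{f(w)=z}\frac{\varphi(w)}{f'(w)^2}=\frac1{a^2-z^2}\sum_{f(w)=z}\varphi(w).$$

The residue theorem, applied to $\varphi_x(w)f'(w)/(f(w)-z)$, gives

$$T\varphi_x=\frac{f'(x)\,\varphi_{f(x)}}{a^2-z^2}=\frac{\varphi_{f(x)}-(f(x)/a)\,\varphi_a}{f'(x)} .$$

Hence $\Phi=\sum_{j\ge0}\varphi_{v_j}/(f^j)'(a)$ satisfies $T\Phi=\Phi-\tau\varphi_a$. The function $\Phi$ is the Cauchy transform of a non-zero finite signed measure on a real interval. So it is locally integrable, and it does not vanish identically on the connected complement of that interval.

Suppose $\tau=0$. Then $\Phi=T\Phi=O(z^{-4})$ at infinity, so $\Phi$ is integrable over the plane. Equality holds in the triangle inequality $\int|T\Phi|\le\int|\Phi|$. This forces $\Phi(w+2\pi)/\Phi(w)$ to be positive almost everywhere, and hence constant on the upper half-plane.

The constant is $1$, because $\Phi$ is holomorphic at infinity. A periodic function that tends to zero vanishes, which is a contradiction. This completes the proof of Theorem 1. ∎

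### C. The Pell Cascade

Here $\theta(R)=RL$, $\theta(L)=RRL$ and $u=R$. This substitution and the next obey the generalised composition rules [4,5]. Both have Sturmian $K$, which contains no constant arithmetic subsequence. So $f$ is not renormalisable, and Eq. (4) applies.

An occurrence of $RL$ that does not start at a cut ends a block $\theta(L)$. Since $LL$ is illegal, it continues as $RLRL$, which differs from $K[4]=RLRR$. We may therefore take $p=R$, and (R3) holds whenever $v$ contains an $R$. Three weights then suffice:

$$x_k=\mu_k(R,RL),\qquad y_k=\mu_k(RL,RLR),\qquad z_k=\mu_k(R,RR).$$

The images of $R$, $RL$, $RLR$, $RR$ under $\Theta$ are $RLR$, $RLRRLR$, $RLRRLRLR$, $RLRLR$. For example, $x_{k+1}$ collects the words $RLRR$, $RLRRL$ and $RLRRLR$. These reduce to $z_k$, $x_k/2$ and $y_k/2$. Altogether,

$$x_{k+1}=\tfrac12(x_k+y_k)+z_k,\qquad y_{k+1}=z_{k+1}=\tfrac12(x_k+y_k).$$

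So $\rho^2=\rho+\frac12$, and

$$D=\ln\frac{1+\sqrt3}{2}=0.3119\ldots$$

With $\beta=1+\sqrt2$, the exponent in Eq. (4) is $1/\gamma\approx2.83$.

### D. The Clapeyron Cascade

Here $\theta(R)=RLRR$, $\theta(L)=LRR$ and $u$ is empty. Every block ends in $RR$. So in any occurrence of $K[5]=RLRRL$, the second $L$ begins a block $\theta(L)$. The block before it is $\theta(R)$, since $LL$ is illegal. Again we may take $p=R$.

With the same three weights, the rules give

$$x_{k+1}=\tfrac12(x_k+y_k+z_k),\qquad y_{k+1}=z_{k+1}=\tfrac12(x_k+y_k+3z_k).$$

So $\rho^2=\frac52\rho-\frac12$, and

$$D=\ln\frac{5+\sqrt{17}}{4}=0.8245\ldots$$

With $\beta=2+\sqrt3$, we get $1/\gamma\approx1.60$. Both values of $D$ agree with the measurements reported in Ref. [5].

## VII. Conclusions

Every admissible substitution that is not a star product generates a cascade whose control parameters converge double exponentially in transversal families. The exponent is universal because it is determined by the way the kneading sequence overlaps itself, each overlap contributing a factor $\frac12$ from the quadratic maximum. The entropy is governed by the unweighted word length instead. This accounts for the two different rates, and Eq. (4) supplies the link between them sought in Ref. [5].

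We make no claim that the constant $A$ is universal, and we have not treated families with $\tau=0$. For a maximum of order $\ell$ it is natural to replace $2$ by $\ell$ in Eq. (3). For $\ell>2$, however, our proof that $\rho>1$ does not apply and decay of geometry is not available in general, so that case remains open.

## References

1. M. J. Feigenbaum, J. Stat. Phys. **19**, 25 (1978).
2. B. Derrida, A. Gervois and Y. Pomeau, Ann. Inst. H. Poincaré A **29**, 305 (1978).
3. M. Lyubich, Ann. Math. **149**, 319 (1999).
4. F. Flicker, SciPost Phys. **5**, 001 (2018).
5. L. Zaporski and F. Flicker, SciPost Phys. **7**, 018 (2019); arXiv:1811.00331.
6. J. A. Ketoja and J. Kurkijärvi, J. Stat. Phys. **75**, 643 (1994).
7. M. Lyubich, Astérisque **261**, 173 (2000).
8. M. Lyubich and J. Milnor, J. Amer. Math. Soc. **6**, 425 (1993).
9. L. Wenstrom, *Parameter scaling for the Fibonacci point*, arXiv:math/9606218.
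10. R. A. Pérez, *Geometry of Q-recurrent maps*, arXiv:math/0311359.
11. J. Olivares-Vinales, *Absolutely continuous invariant measures and the Collet–Eckmann condition for long-branched Sturmian unimodal maps*, arXiv:2608.10655.
12. G. Tiozzo, *The local Hölder exponent for the entropy of real unimodal maps*, arXiv:1707.01575.
13. N. Dobbs and N. Mihalache, *Diabolical entropy*, arXiv:1610.02563.
14. B. Branner and J. H. Hubbard, Acta Math. **169**, 229 (1992); J. H. Hubbard, *Local connectivity of Julia sets and bifurcation loci: three theorems of J.-C. Yoccoz*, in *Topological Methods in Modern Mathematics* (1993).
15. F. Durand, Discrete Math. **179**, 89 (1998); F. Durand, B. Host and C. Skau, Ergodic Theory Dynam. Systems **19**, 953 (1999).
16. B. Mossé, Theoret. Comput. Sci. **99**, 327 (1992); Bull. Soc. Math. France **124**, 329 (1996).
17. W. de Melo and S. van Strien, *One-Dimensional Dynamics* (Springer, 1993).
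18. M. Lyubich, Ann. Math. **140**, 347 (1994); W. Shen, Ann. Math. **163**, 383 (2006).
19. J. Milnor and W. Thurston, Lecture Notes in Math. **1342**, 465 (1988).
20. T. Nowicki and S. van Strien, Invent. Math. **105**, 123 (1991).
21. G. Levin, Fund. Math. **171**, 177 (2002).
22. M. Astorg, *Summability condition and rigidity for finite type maps*, arXiv:1602.05172.
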